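\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{\overline{T}}
\newcommand{\bnu}{\bar\nu}
\newcommand{\tnu}{\widetilde\nu}

\title{Monotone Thresholding Bandits at Every Risk Level:\\
The Costs of Searching and of Confirming}
\author{Claude}
\date{Autonomous unpublished manuscript}

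\begin{document}
\maketitle

\begin{abstract}
We study how many draws are needed to find, with risk $\delta$, the arm closest to a threshold among $K$ Gaussian arms with increasing means. Garivier, M\'enard and Rossi showed that this number is equivalent to $T^*\log(1/\delta)$ when the model is fixed and $\delta\to0$. We prove an upper bound with the same leading term for every risk, every $K$ and every model, and we identify two further costs. Locating the arm costs $H=\sum_{i\ge2}2/(i\,d_i^2)$, where $d_i$ is the $i$-th smallest distance of a mean to the threshold. This cost is added to $T^*\log(1/\delta)$, and its constant $2$ is sharp. Learning the optimal proportions of draws costs $O(T^*\log^{1/3}(1/\delta))$, and no algorithm achieves a smaller order uniformly over the models.
\end{abstract}

\section{Introduction}

A phase 1 trial looks for the dose whose toxicity is nearest to a prescribed level $S$. \citet{GMR17} model it as a bandit problem: the $K$ doses are Gaussian arms with means $\mu_1<\dots<\mu_K$, and the arm closest to $S$ must be found with an error probability at most $\delta$. They define a characteristic time $T^*(\bm\mu)$, and their main theorem states that the number of draws $\tau_\delta$ of the Direct-tracking algorithm satisfies
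\[
\limsup_{\delta\to0}\ \E_{\bm\mu}[\tau_\delta]/\log(1/\delta)\le T^*(\bm\mu),
\]
which is optimal. The characteristic time involves only the best arm and its two neighbours. These authors expect the number of arms to matter at moderate risks, and they leave a tight analysis of that regime as an open problem. We give such an analysis here.

\paragraph{Content.}
Let $d_1<d_2\le\dots\le d_K$ be the gaps $|\mu_a-S|$ in increasing order, and set
\begin{equation}\label{eq:defH}
H(\bm\mu)=\sum_{i=2}^K\frac{2}{i\,d_i^2},\qquad
\bT=\max(T^*(\bm\mu),16),\qquad
L=\log\frac1\delta+\log\log\bT .
\end{equation}
We construct a $\delta$-correct algorithm, which knows only $K$, $S$ and $\delta$, such that
\begin{equation}\label{eq:intro}
\E_{\bm\mu}[\tau_\delta]\le T^*(\bm\mu)\,L+(1+o(1))\,H(\bm\mu)+C\,\bT L^{1/3}+C\log K
\end{equation}
for every increasing model. The constant $C$ is universal. The term $o(1)$ is a bounded function of $\delta$ alone which vanishes as $\delta\to0$.

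Two lower bounds complement \eqref{eq:intro}. First, for every sequence of distinct gaps, every algorithm needs about $T^*\log(1/\delta)+(1-\delta)H$ draws on some model with these gaps. This confirms that the complexity can depend on $K$ at a fixed risk, and gives the dependence with its constant. Second, the exponent $1/3$ cannot be lowered, even for $K=3$. A term of order $T^*\log\log T^*$ is already known to be unavoidable with two arms \citep{Far64}.

\paragraph{Connections to the State of the Art.}
The asymptotic theory goes back to \citet{KCG16} and \citet{GK16}. Asymptotically optimal algorithms for general structures have since received non-asymptotic guarantees. Up to logarithmic factors, the remainder is of order $\log^{1/2}(1/\delta)$ in \citet{DKM19}, and of order $\log^{3/4}(1/\delta)$ in the analysis of Track-and-Stop by \citet{PBC25}. In both cases it grows polynomially with $K$. For the present problem, \eqref{eq:intro} has the optimal exponent, and its dependence on $K$ is at most logarithmic.

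A logarithmic dependence on $K$ is classical in noisy binary search. For monotone coins and a \emph{known} accuracy $\eps$, \citet{KK07} obtain the order $\eps^{-2}\log K$, and \citet{GP23} obtain the sharp constant. \citet{CMC20,CMC21} treat monotone thresholding bandits up to constant factors, in terms of a target accuracy or of the smallest gap. These bounds involve a single scale and do not reach the constant $T^*$. The quantity $H$ involves all the scales, which the algorithm does not know, and it can be smaller than $d_2^{-2}\log K$ by a factor of order $\log K$. When the noise level is known and is the same for all queries, sharp bounds made of a search term and a confirmation term are due to \citet{Bur76} for feedback coding and to \citet{GX23} for noisy search.

For unstructured best-arm identification, moderate risks were studied by \citet{SJR17}. The complexity is now known there up to constant factors, through the recent work on the gap-entropy conjecture \citep{AKL26,YZZ26}. Our first lower bound is in the same spirit, with changes of signs in the role of permutations of the arms. Second-order efficiency of sequential designs was studied by \citet{Kee84} for finite parameter sets. We know of no earlier appearance of $H$, or of the exponent $1/3$, in this problem.

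Several ingredients of the algorithm are borrowed. Alternating search and confirmation is the idea of \citet{YI79}, used for structured bandits by \citet{Kar16}. The search is the probabilistic bisection of \citet{Hor63} and \citet{BZ74}, and we follow \citet{GP23} in separating good and bad queries in its analysis. The confirmation computes its proportions in an optimistic model, as in \citet{DKM19}. Its bonus depends on the horizon, as in \citet{AB09}, and its targets are updated as in the re-solving method of \citet{JK12}.

\paragraph{Organization.}
Section~\ref{sec:lower} states the lower bounds. Section~\ref{sec:algo} describes the algorithm and states the upper bound. Section~\ref{sec:conclusion} lists what remains open. The proofs are in the appendices.

\subsection{Notation and Setting}\label{sec:notation}

There are $K\ge2$ arms, and a draw of arm $a$ has law $\mathcal N(\mu_a,1)$. By translation we take $S=0$. Let $\I$ be the set of strictly increasing vectors $\bm\mu\in\R^K$ for which $|\mu_a|$ has a unique minimizer $a^*=a^*_{\bm\mu}$. By convention, an index below $1$ has mean $-\infty$ and an index above $K$ has mean $+\infty$. The letter $C$ denotes universal constants, which may change from line to line.

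\paragraph{Correct algorithms.}
An algorithm draws arms $A_1,A_2,\dots$ sequentially, observes rewards $Y_1,Y_2,\dots$, stops at a time $\tau_\delta$ and returns an arm. It is \emph{$\delta$-correct} if, for every $\bm\mu\in\I$, it stops almost surely and returns $a^*_{\bm\mu}$ with probability at least $1-\delta$. We write $N_a$ for its total number of draws of arm $a$. Independent randomization is allowed. It can be removed at the price of two draws, since the difference of two draws of one arm has a known continuous law.

\paragraph{The characteristic time.}
Let $\alt(\bm\mu)=\{\bm\lambda\in\I:a^*_{\bm\lambda}\ne a^*_{\bm\mu}\}$ and let $\Sigma_K$ be the probability simplex. Then
\[
T^*(\bm\mu)^{-1}=\sup_{\omega\in\Sigma_K}\ \inf_{\bm\lambda\in\alt(\bm\mu)}\sum_a\omega_a\frac{(\mu_a-\lambda_a)^2}{2}.
\]
We use the following facts from \citet[Section~2]{GMR17}. The time $T^*(\bm\mu)$ depends only on the means of $a^*$ and of its neighbours. With $\Delta=\min(-\mu_{a^*-1}-\mu_{a^*},\,\mu_{a^*}+\mu_{a^*+1})$, it satisfies
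\begin{equation}\label{eq:Tbounds}
8/\Delta^2\le T^*(\bm\mu)\le24/\Delta^2,\qquad\text{and}\qquad T^*(\bm\mu)=8/\Delta^2\ \text{ if }a^*\in\{1,K\}.
\end{equation}
Since $d_2\ge\Delta/2$, it follows that $d_2^{-2}\le T^*/2$ and $H\le2d_2^{-2}\log K\le T^*\log K$.

We also use the change-of-measure inequality of \citet[Lemma~1]{KCG16}, where $\kl$ denotes the binary relative entropy. For $\delta\le1/2$, a $\delta$-correct algorithm with $\E_{\bm\mu}[\tau_\delta]<\infty$ satisfies, for all $\bm\lambda$ in $\alt(\bm\mu)$ and hence in its closure,
\begin{equation}\label{eq:com}
\sum_a\E_{\bm\mu}[N_a]\frac{(\mu_a-\lambda_a)^2}{2}\ge\kl(\delta,1-\delta)\ge\log\frac1\delta-1 .
\end{equation}

\paragraph{Triples.}
The \emph{triple} of an arm $a$ is $\nu=(\nu_{-1},\nu_0,\nu_1)=(\mu_{a-1},\mu_a,\mu_{a+1})$. Its margins and its scales are
\[
u=-\nu_{-1}-\nu_0,\qquad v=\nu_0+\nu_1,\qquad
\sigma(\nu)=(\sigma_{-1},\sigma_0,\sigma_1)=(u,\min(u,v),v).
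\]
An arm $1<a<K$ is optimal exactly when its triple is in the open convex set $\cD=\{\nu:\nu_{-1}<-|\nu_0|,\ \nu_1>|\nu_0|\}$. Otherwise its triple is in one of the cones
\[
\cC^+=\{\lambda_{-1}\le\lambda_0\le\lambda_1,\ \lambda_0+\lambda_1\le0\},\qquad
\cC^-=\{\lambda_{-1}\le\lambda_0\le\lambda_1,\ \lambda_{-1}+\lambda_0\ge0\}.
\]
For $\nu\in\cD$, $n\in\R_+^3$ and $\ell=(\ell^+,\ell^-)\in(0,\infty)^2$, write $|n|=n_{-1}+n_0+n_1$ and
\[
D^\pm(\nu,n)=\inf_{\lambda\in\cC^\pm}\sum_in_i\frac{(\nu_i-\lambda_i)^2}{2},\qquad
T(\nu,\ell)=\min\big\{|n|:D^+(\nu,n)\ge\ell^+,\ D^-(\nu,n)\ge\ell^-\big\}.
\]
If $\nu$ is the triple of $a^*$ and $\one=(1,1)$, then $T^*(\bm\mu)=T(\nu,\one)$. For $a=1$ we drop the coordinate $-1$ and the sign $-$ everywhere, and set $u=\infty$. The case $a=K$ is symmetric.

\section{Lower Bounds}\label{sec:lower}

Inequality \eqref{eq:com} gives $\E_{\bm\mu}[\tau_\delta]\ge T^*(\bm\mu)\,\kl(\delta,1-\delta)$. Each theorem below adds a term to this bound, for at least one model in a small family. Both are proved in Appendix~\ref{app:lower}.

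\subsection{On the Cost of Locating the Optimal Arm}

Call $\bm\mu\in\I$ \emph{centred} if its gaps are distinct and the two neighbours of $a^*$ have gaps $d_2$ and $d_3$. Every strictly increasing sequence of $K\ge3$ gaps is that of a centred model, for instance $(-d_2,d_1,d_3,\dots,d_K)$.

\begin{theorem}\label{th:H}
Let $K\ge3$ and $\delta\in(0,1/2]$, and let $\bm\mu\in\I$ be centred. For every $\delta$-correct algorithm there is a model $\bm\mu'\in\I$, with the same sorted gaps as $\bm\mu$ and the same triple at its optimal arm, such that
\[
\E_{\bm\mu'}[\tau_\delta]\ge T^*\,\kl(\delta,1-\delta)+(1-\delta)H-\frac{C}{d_2^2}\log\big(2+Hd_2^2\big).
\]
Here $T^*$ and $H$ denote the values common to $\bm\mu$ and $\bm\mu'$.
\end{theorem}

The last term is $O(T^*)$ when $Hd_2^2$ is bounded, and it is $o(H)$ when $Hd_2^2\to\infty$. The dependence of $H$ on $K$ is governed by the growth of the gaps. On a plateau, where $d_i\approx d$ for all $i\ge2$, we have $H\approx2d^{-2}\log K$. If $d_i\asymp d\sqrt{\log i}$, then $H\asymp d^{-2}\log\log K$. If the gaps grow like a power of $i$, as for a linear dose--toxicity curve, then $H=O(d_2^{-2})$ for all $K$.

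\subsection{On the Cost of Learning the Optimal Proportions}

\begin{theorem}\label{th:cube}
There are universal constants $c_0,\delta_0>0$ with the following property. For all $K\ge3$, $t>0$ and $\delta\le\delta_0$, and every $\delta$-correct algorithm, there is $\bm\mu\in\I$ with $t/2\le T^*(\bm\mu)\le t$ and
\[
\E_{\bm\mu}[\tau_\delta]\ge T^*(\bm\mu)\Big(\log\frac1\delta+c_0\log^{1/3}\frac1\delta\Big).
\]
\end{theorem}

The reason is that, under monotonicity, a neighbour of $a^*$ can have optimal weight zero. The proof uses two models at distance of order $h$ from the triple $(-10,-6,15)$. The left arm has weight zero in one of them and positive weight in the other. Ignoring this arm in the second model costs about $h^2\log(1/\delta)$ draws. Telling the models apart takes $h^{-2}$ draws of it, and in the first model a fraction $h$ of each such draw is wasted. The two costs are equal when $h=\log^{-1/3}(1/\delta)$.

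\section{An Algorithm for Every Risk Level}\label{sec:algo}

The algorithm has a parameter $\eta\in(0,\eta_0]$. It uses two small universal constants $\eta_0,\kappa>0$ and a large universal integer $B_{\min}$, all fixed in the proof. It calls two procedures, described in Sections~\ref{sec:search} and~\ref{sec:confirm}. Every step uses new draws. The \emph{box} of a triple $\bnu$ with positive margins is $\{x:|x_i-\bnu_i|\le\kappa\sigma_i(\bnu)\text{ for all }i\}$.

\medskip\noindent\textbf{Algorithm 1 (Search-and-Confirm).}
Set $x_0=1$ and draw $U$ uniformly in $[0,1]$. At stage $j=1,2,\dots$, let
\[
\eps_j=\tfrac12(1+\eta)^{-j-U},\qquad
B_j=\big\lceil\log(1/\delta)+\log(j+2)+2\log\log(j+2)\big\rceil+B_{\min}.
\]
\begin{enumerate}
\item \emph{Search.} Let $x_j=\textsc{Search}(x_{j-1},\eps_j)$.
\item \emph{Pilot.} Draw each arm within distance $2$ of $x_j$ exactly $\lceil4\kappa^{-2}\eps_j^{-2}\log B_j\rceil$ times. An arm $a$ with $|a-x_j|\le1$ is \emph{eligible} if its triple $\bnu$ of pilot averages satisfies $\sigma_0(\bnu)\ge\eps_j$ and has a box which meets $\cD$.
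\item \emph{Confirmation.} If some arm is eligible, run $\textsc{Confirm}(a,\bnu,B_j)$ for the smallest one. If the procedure accepts, stop and return $a$.
\end{enumerate}

\begin{theorem}[Non-asymptotic upper bound]\label{th:upper}
For all $K\ge2$, $\delta\in(0,1/2]$ and $\eta\in(0,\eta_0]$, Algorithm~1 is $\delta$-correct. With the notation \eqref{eq:defH}, it satisfies for every $\bm\mu\in\I$
\[
\E_{\bm\mu}[\tau_\delta]\le T^*(\bm\mu)\,L+(1+C\eta)\,H(\bm\mu)+C\,\bT\big(L^{1/3}+\eta^{-20}\big)+C\log K .
\]
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The choice $\eta=\min(\eta_0,\log^{-1/60}(1/\delta))$ gives \eqref{eq:intro}. Letting $\delta\to0$ recovers the asymptotic guarantee of \citet{GMR17} for increasing means.

If all the gaps are at most $1$, then $\log K\le H$ and $\bT\le8T^*$, so that the bound is $O(T^*L+H)$ at every risk. If the gaps are uniformly small, then $\log K$ is negligible compared with $H$. Theorem~\ref{th:H}, applied to a long plateau with $d_1=0$, therefore shows that the constant $2$ in $H$ cannot be lowered. Finally, Theorems~\ref{th:cube} and~\ref{th:upper} and the inequality $H\le T^*\log K$ give the order of the second term in the risk.

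\begin{corollary}
Fix $K\ge3$ and $t>0$. As $\delta\to0$,
\[
\inf_{\delta\text{-correct algorithms}}\ \ \sup_{\bm\mu\in\I:\,T^*(\bm\mu)\le t}\Big(\E_{\bm\mu}[\tau_\delta]-T^*(\bm\mu)\log\frac1\delta\Big)\asymp\log^{1/3}\frac1\delta .
\]
\end{corollary}

\subsection{On the Search Procedure}\label{sec:search}

For $\eps>0$ let $G(\eps)=\{a\in\{1,\dots,K\}:\mu_{a-1}\le\eps,\ \mu_{a+1}\ge-\eps\}$. This is an interval of arms which contains $a^*$, and the procedure looks for one of its elements. We identify arm $a$ with the cell $(a-1,a]$.

\medskip\noindent\textbf{Procedure} $\textsc{Search}(x,\eps)$.
Let $k=\lceil\eta\eps^{-2}\rceil$. Let $f_0$ be the probability density on $(0,K]$ which is proportional to $(1+|a-x|)^{-1-\eta^2}$ on the cell of $a$. At step $t=1,2,\dots$:
\begin{enumerate}
\item Let $a_t$ be the arm whose cell contains the median of $f_{t-1}$. Draw it $k$ times, and let $V_t$ be $\eps$ times the sum of these rewards.
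\item Obtain $f_t$ by multiplying $f_{t-1}$ by $1+(1-\eta)\tanh V_t$ to the left of the median, and by $1-(1-\eta)\tanh V_t$ to the right.
\item With probability $\eta^7/\sqrt t$, test $a_t$ by drawing each of its neighbours $\lceil\eps^{-2}\eta^{-5}\sqrt t\,\rceil$ times. Return $a_t$ if the left average is at most $(1+\eta^2/2)\eps$ and the right average is at least $-(1+\eta^2/2)\eps$. A missing neighbour imposes no condition.
\end{enumerate}

\begin{lemma}\label{lem:search}
Let $\eps\le1/2$, and let $e^{-\Lambda}$ be the $f_0$-mass of $G(\eps)$. The expected number of draws of $\textsc{Search}(x,\eps)$ is at most
\[
\big((2+C\eta)\eps^{-2}+C\big)\Lambda+C\eta^{-19}\eps^{-2}.
\]
Its output $x'$ satisfies $\E\big[(1+\log(1+|x'-x|))\,\ind\{x'\notin G((1+\eta^2)\eps)\}\big]\le\eta^2$.
\end{lemma}

\subsection{On the Confirmation Procedure}\label{sec:confirm}

The procedure gathers evidence against $\cC^+$ and $\cC^-$ in rounds. Its analysis rests on the regularity of the value $T(\nu,\ell)$, and needs no continuity of the optimal proportions. Let $\cL=[2/3,4/3]^2$. The next lemma is proved in Appendix~\ref{app:tech}.

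\begin{lemma}\label{lem:T}
The function $T$ is continuous. For $\nu\in\cD$, $\sigma=\sigma(\nu)$ and $\ell\in\cL$, the following hold.
\begin{enumerate}
\item[(a)] $T(\nu,\ell)$ does not increase when $\nu_{-1}$ decreases or $\nu_1$ increases. The map $T(\nu,\cdot)$ is $C\sigma_0^{-2}$-Lipschitz.
\item[(b)] There is $\pi\in\R_+^2$, depending only on $\nu$, such that $\langle\pi,\one\rangle=T(\nu,\one)$ and
$T(\nu,\ell)\le\langle\pi,\ell\rangle+C\sigma_0^{-2}|\ell-\one|^2$.
\item[(c)] Let $h\in\R^3$ and $k\in\R^2$ satisfy $|h_i|\le\sigma_i$ and $|k|\le1$. There is $p\in\R$ such that
$T(\nu+th,\ell+tk)\ge T(\nu,\ell)+pt-C\sigma_0^{-2}t^2$ for all $t$ in some neighbourhood of $0$.
\item[(d)] There are $n\in\R_+^3$ and $y^+,y^-\in\R^3$ such that, with the convention $0/0=0$,
\begin{gather}
|n|=T(\nu,\ell),\qquad n_0\sigma_0^2\ge1/C,\qquad n_i\sigma_i^2\le C,\qquad|y_i^\pm|\le Cn_i\sigma_i,\label{eq:plan1}\\
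\langle y^\pm,\nu\rangle=2\ell^\pm,\qquad\sum_i(y_i^\pm)^2/n_i\le2\ell^\pm,\qquad\langle y^\pm,\lambda\rangle\le0\ \text{ for all }\lambda\in\cC^\pm.\label{eq:plan2}
\end{gather}
\end{enumerate}
\end{lemma}

We call $(n,y^+,y^-)$ a \emph{plan} for $(\nu,\ell)$. These conditions are semi-algebraic, so we may fix a measurable choice of plans.

To avoid rounding the durations $n_i$ in every round, we interpolate the partial sums of the rewards of each arm by independent Brownian bridges. This gives a Brownian motion whose drift is the mean of the arm. Observing it for a total duration $t$ takes $\lceil t\rceil$ draws, so rounding costs at most three draws per call.

\medskip\noindent\textbf{Procedure} $\textsc{Confirm}(a,\bnu,B)$.
Let $\sigma=\sigma(\bnu)$ and $\varphi(t)=B^{1/6}t^{-3/4}$. Set $Z_0=e_0=0\in\R^2$. For $i\in\{-1,0,1\}$, observe arm $a+i$ for a duration $\sigma_i^{-2}$. In round $r=1,\dots,3B$:
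\begin{enumerate}
\item Let $t_{i,r}\sigma_i^{-2}$ be the time spent so far on arm $a+i$, and let $\widehat\nu_i$ be its average. Let $\check\nu$ be the projection on the box of $\bnu$ of the vector with coordinates $\widehat\nu_i+i\,\sigma_i\varphi(t_{i,r})$. Set
\[
\tnu_r=\big(\min(\check\nu_{-1},\check\nu_0)-\kappa\sigma_0/B,\ \ \check\nu_0,\ \ \max(\check\nu_1,\check\nu_0)+\kappa\sigma_0/B\big).
\]
\item Set $\ell_r=\one+\clip(e_{r-1})$ if $r\le B$, and $\ell_r=\one$ otherwise. Here $\clip$ is the projection on $[-1/6,1/6]^2$.
\item Take the plan $(n_r,y_r^+,y_r^-)$ for $(\tnu_r,\ell_r)$. Observe each arm $a+i$ for a further duration $n_{i,r}$, and let $\bar Y_i$ be its average over this period ($0$ if $n_{i,r}=0$).
\item Set $\xi_r^\pm=\langle y_r^\pm,\bar Y\rangle-\ell_r^\pm$ and $Z_r=Z_{r-1}+\xi_r$. If $r<B$, set $e_r=e_{r-1}+(\ell_r-\xi_r)/(B-r)$. If $r\ge B$ and $\min(Z_r^+,Z_r^-)\ge B$, accept.
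\end{enumerate}
The procedure rejects if it has not accepted after round $3B$.

\begin{lemma}\label{lem:confirm}
Let $B\ge B_{\min}$ be an integer, and let $\bnu$ have positive margins and a box which meets $\cD$.
\begin{enumerate}
\item[(i)] The procedure is well defined and uses at most $CB\sigma_0^{-2}+3$ draws.
\item[(ii)] If $a\ne a^*$, it accepts with probability at most $e^{-B}$.
\item[(iii)] If $a=a^*$ and the true triple is in the box of $\bnu$, it accepts with probability at least $1-1/B$. Its expected number of draws is then at most $T^*(\bm\mu)(B+CB^{1/3})+3$.
\end{enumerate}
\end{lemma}

\section{Conclusion}\label{sec:conclusion}

For increasing means, the sample complexity at a finite risk contains a confirmation cost $T^*\log(1/\delta)$ and a search cost $H$. One algorithm attains both with their exact constants, and its remainder has the optimal order $\log^{1/3}(1/\delta)$ in the risk.

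The lower bounds concern the worst model in a family: the models with given gaps in Theorem~\ref{th:H}, and two close models in Theorem~\ref{th:cube}. They do not exclude smaller costs on particular models, for instance when the means are much closer to the threshold on one side than on the other. We have not optimized the universal constants or the power of $\eta$, and we make no claim about the practical performance of Algorithm~1. Non-monotonic means and Bernoulli observations are not treated here.

\appendix

\section{Proofs for the Lower Bounds}\label{app:lower}

We may assume that $\E[\tau_\delta]$ is finite in all the models of $\I$ that we compare, since otherwise there is nothing to prove.

\subsection{The Search Term}

\begin{proof}[Proof of Theorem~\ref{th:H}]
Let $J=\lfloor\log_2(K/3)\rfloor$. For $1\le k\le J$, block $k$ consists of the ranks $3\cdot2^{k-1}<i\le3\cdot2^k$, and $b_k=d_{3\cdot2^k}$ is its largest gap. For $s\in\{-1,1\}^J$, let $\bm\mu^s$ be the increasing rearrangement of the following means: the triple $\nu$ of the optimal arm of $\bm\mu$; the values $s_kd_i$ for $i$ in block $k$; and the values $d_i$ for $i>3\cdot2^J$.

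Call \emph{central} the three arms of $\bm\mu^s$ which carry $\nu$. There are $3\sum_k2^{k-1}\ind\{s_k=-1\}$ arms to their left. Hence different vectors $s$ have disjoint sets of central arms.

\emph{Central draws.} By Lemma~\ref{lem:proj} below, $D^\pm(\nu,n)$ is attained at a point of $[-d_3,d_3]^3$. Putting this point in place of $\nu$ in $\bm\mu^s$ gives an element of the closure of $\alt(\bm\mu^s)$. By \eqref{eq:com}, the vector $n$ of expected numbers of draws of the central arms satisfies $D^\pm(\nu,n)\ge\kl(\delta,1-\delta)$. Thus $|n|\ge T^*\kl(\delta,1-\delta)$ for every $s$.

\emph{Other draws.} Let $R$ be the number of non-central draws, and let $R_k$ be the number of draws in block $k$. Set $H_0=2\log2\sum_{k=1}^Jb_k^{-2}$. The ranks in $(3\cdot2^k,3\cdot2^{k+1}]$ contribute at most $2b_k^{-2}\log2$ to $H$, and those of block $k$ contribute at least $b_k^{-2}$. Therefore $H-3d_2^{-2}\le H_0\le2H$. If $J=0$, or if $\E_s[R]>H_0$ for some $s$, the theorem follows. Assume the contrary, and put
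\[
h=H_0b_1^2>1,\qquad m=\lceil b_1^{-2}\rceil .
\]

Given $s$, interrupt the algorithm as soon as it stops, or selects a central arm for the $m$-th time (this reward is not observed), or has made more than $hH_0$ non-central draws. Let $\cE_s$ be the event that at most $hH_0$ non-central draws have been made, and that the interruption is caused by the $m$-th central selection or by the answer $a^*_{\bm\mu^s}$. By Markov's inequality, $\P_s(\cE_s)\ge1-\delta-1/h$.

On any trajectory, at most $2+h^2$ of the events $\cE_s$ occur. Indeed, the answer is right for at most one $s$. Moreover, at most $(hH_0+m)/m\le h^2+1$ disjoint sets of arms can each receive $m$ of the first $hH_0+m$ selections.

Fix $k$ and $s_{k+1},\dots,s_J$. The $3\cdot2^k$ arms with the smallest gaps occupy a set of positions which does not depend on $s_1,\dots,s_k$. Let $\mathbb Q$ be the law obtained by setting their means to $0$. Up to the interruption, the relative entropy of $\P_s$ with respect to $\mathbb Q$ is at most
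\[
\frac{(m-1)d_3^2}{2}+\sum_{j\le k}\frac{b_j^2}{2}\E_s[R_j]\le\frac12+\sum_{j\le k}\frac{b_j^2}{2}\E_s[R_j].
\]
It is also at least $\kl(\P_s(\cE_s),\mathbb Q(\cE_s))$. The average of $\mathbb Q(\cE_s)$ over $s_1,\dots,s_k$ is at most $2^{-k}(2+h^2)$. We use the convexity of $\kl$ and the inequality $\kl(p,q)\ge p\log(1/q)-\log2$, and then average over the remaining signs. With $\bar R_j=2^{-J}\sum_s\E_s[R_j]$, this gives
\[
\sum_{j\le k}\frac{b_j^2}{2}\bar R_j\ge\Big(1-\delta-\frac1h\Big)k\log2-C\log(2+h),\qquad1\le k\le J .
\]
Multiply by $2(b_k^{-2}-b_{k+1}^{-2})\ge0$, with $b_{J+1}=\infty$, and sum over $k$. Since $H_0/h=b_1^{-2}$, we obtain
\[
\sum_{j\le J}\bar R_j\ge(1-\delta)H_0-Cb_1^{-2}\log(2+H_0b_1^2).
\]
Hence $\E_s[R]$ is at least the right-hand side for some $s$. The map $x\mapsto x\log(2+H_0/x)$ is increasing and $b_1^{-2}\le d_2^{-2}$. We conclude by using $H-3d_2^{-2}\le H_0\le2H$ and adding the central draws.
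\end{proof}

\subsection{The Cube-root Term}

\begin{proof}[Proof of Theorem~\ref{th:cube}]
We write the proof for $K=3$ and $t=1/10$. For general $t$, multiply all the means by $\gamma=(10t)^{-1/2}$, and read $\gamma^2N_i$ and $\gamma^2\tau_\delta$ in place of $N_i$ and $\tau_\delta$. For $K>3$, append arms with larger means, which are the same in all the models and alternatives below.

Let $\Lambda=\log(1/\delta)$ be large, and set
\[
h=\Lambda^{-1/3},\qquad p=\frac45+h,\qquad c=\frac{6}{\sqrt{1-p^2}}=10+\frac{200}{9}h+O(h^2).
\]
Consider the models $\nu^1=(-10+h,-6,15)$ and $\nu^2=(-c,-6,15)$, and the numbers
\[
T_1=\frac1{10},\qquad T_2=\frac{2(1+p)^2}{81}+\frac2{c^2}=\frac1{10}-\frac{5h^2}{162}.
\]

\emph{Step 1: $8/81\le T^*(\nu^k)\le T_k$ for $k=1,2$.} The lower bound is \eqref{eq:Tbounds}. In both models $D^+\ge\frac{81}2(1/n_0+1/n_1)^{-1}$, since $\lambda_0+\lambda_1\le0$ on $\cC^+$. On $\cC^-$ we have $\lambda_0\ge|\lambda_{-1}|$. Expanding the squares then gives $2D^-\ge36n_0+\nu_{-1}^2n_{-1}$ whenever $|\nu_{-1}|n_{-1}\le6n_0$. For $\nu^1$ take $n=(0,1/18,2/45)$. For $\nu^2$ take
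\[
n_0=\frac{2(1+p)}{81p},\qquad n_1=pn_0,\qquad n_{-1}=\frac{2-36n_0}{c^2}\in[0,Ch].
\]
In each case $D^\pm\ge1$ and $|n|=T_k$.

\emph{Step 2: two weighted pairs of alternatives.} Given $\lambda^\pm\in\cC^\pm$ and weights $\pi^\pm\ge0$, let $I_i=\sum_\pm\pi^\pm(\nu_i-\lambda_i^\pm)^2/2$. The first pair is
\[
\lambda^+=(\min(\nu_{-1},-10),-10,10),\qquad\lambda^-=(0,0,15),\qquad(\pi^+,\pi^-)=(2/25,1/50).
\]
Its total weight is $T_1$, and $I_0=I_1=1$ in both models. For $\nu^1$ we have $I_{-1}=h^2/25+(10-h)^2/100\le1-h/6$. For $\nu^2$ we have $I_{-1}=c^2/100\le1+Ch$.

The second pair is used only for $\nu^2$. With $\theta=6+9p/(1+p)=10+\frac{25}9h+O(h^2)\le c$, it is
\[
\lambda^+=(-c,-\theta,\theta),\qquad\lambda^-=(0,0,15),\qquad(\pi^+,\pi^-)=\big(2(1+p)^2/81,\ 2/c^2\big).
\]
Its total weight is $T_2$, and $I_{-1}=I_0=I_1=1$. Its entries differ from those of the first pair by $O(h)$.

\emph{Step 3: the left arm is rarely drawn.} Let $\eps>0$ be a small universal constant. Suppose that $\E_k[\tau_\delta]\le T_k\Lambda+\eps\Lambda^{1/3}$ for both $k=1$ and $k=2$. By \eqref{eq:com} and the first pair,
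\[
\E_1[\tau_\delta]-\frac h6\,\E_1[N_{-1}]\ge T_1(\Lambda-1).
\]
So $\E_1[N_{-1}]\le7\eps h^{-2}$ for large $\Lambda$. The relative entropy of the run under $\nu^1$ with respect to the run under $\nu^2$ is then at most $C\eps$. For small $\eps$, the inequalities of Markov and Pinsker give
\begin{equation}\label{eq:rare}
\P_2\big(N_{-1}\le\sqrt\eps\,h^{-2}\big)\ge1-C\sqrt\eps\ge1/2 .
\end{equation}

\emph{Step 4: the resulting loss.} Work under $\nu=\nu^2$. For each alternative $\lambda$ of Step 2, the log-likelihood ratio at time $\tau_\delta$ is
\[
Z(\lambda)=\sum_iN_i\frac{(\nu_i-\lambda_i)^2}{2}+M(\lambda),\qquad M(\lambda)=\sum_{s\le\tau_\delta}(\nu_{A_s}-\lambda_{A_s})(Y_s-\nu_{A_s}).
\]
Wald's identities give $\E_2[M(\lambda)]=0$ and $\E_2[M(\lambda)^2]\le C\Lambda$. Let $\cE$ be the event that the answer is right. Then $\E_2[e^{-Z(\lambda)}\ind_\cE]\le\delta$. This holds on $\alt(\nu)$ by correctness, and on its closure by Fatou's lemma. Using $x_+\le e^x$ on $\cE$, and $Z\ge M$ with the Cauchy--Schwarz inequality on its complement, we get
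\[
\E_2[(\Lambda-Z(\lambda))_+]\le1+\delta\Lambda+C\sqrt{\delta\Lambda}\le C .
\]
Let $M_k=\sum_\pm\pi^\pm M(\lambda^\pm)$ and $V_k=\sum_\pm\pi^\pm(\Lambda-Z(\lambda^\pm))_+$ for the $k$-th pair. By Step 2, almost surely,
\[
\tau_\delta+ChN_{-1}+M_1+V_1\ge T_1\Lambda,\qquad\tau_\delta+M_2+V_2\ge T_2\Lambda .
\]
Together these two inequalities yield
\[
\tau_\delta+M_2+|M_1-M_2|+V_1+V_2\ge T_2\Lambda+\Big(\frac{5h^2\Lambda}{162}-ChN_{-1}\Big)_+ .
\]
The coefficients of the martingale $M_1-M_2$ are $O(h)$, so $\E_2|M_1-M_2|\le Ch\sqrt\Lambda=C\Lambda^{1/6}$. Taking expectations and using \eqref{eq:rare},
\[
\E_2[\tau_\delta]\ge T_2\Lambda+\frac12\Big(\frac5{162}-C\sqrt\eps\Big)\Lambda^{1/3}-C\Lambda^{1/6}.
\]
For small $\eps$ and large $\Lambda$, this contradicts the assumption of Step 3. The theorem now follows from Step 1.
\end{proof}

\section{Correctness and Sample Complexity of Algorithm 1}\label{app:upper}

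\subsection{Analysis of the Search}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Write $G=G(\eps)$ and $s=k\eps^2$, so that $\eta\le s\le\eta+\eps^2\le1/2$. By the Gaussian tail bound, a test at step $t$ accepts an arm outside $G((1+\eta^2)\eps)$ with probability at most $e^{-\sqrt t/(8\eta)}$. It accepts an arm of $G$ with probability at least $1-2e^{-1/(8\eta)}\ge1/2$.

Let $\Phi_t\le0$ be the logarithm of the $f_t$-mass of $G$. We have $\Phi_0=-\Lambda$, and always $\log\eta\le\Phi_t-\Phi_{t-1}\le\log2$. If $a_t$ is to the right of $G$, then $\mu_{a_t}>\eps$, and the concavity of the logarithm gives
\[
\Phi_t-\Phi_{t-1}\ge(1-\eta)\log(1+\tanh V_t).
\]
The function $\log(1+\tanh V)=V-\log\cosh V$ is increasing and is at least $V-V^2/2$. Given the past, $V_t$ is stochastically larger than $\mathcal N(s,s)$. The conditional mean of the increment is therefore at least
\[
\gamma=(1-\eta)\,s(1-s)/2\ge\eta/8 .
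\]
The same holds if $a_t$ is to the left of $G$.

Let $\theta$ be the number of steps, let $\theta_n=\min(\theta,n)$, and let $Q_n$ be the number of steps $t\le\theta_n$ with $a_t\in G$. Summing the increments gives
\[
\gamma\,\E[\theta_n-Q_n]-\log(1/\eta)\,\E[Q_n]\le\Lambda .
\]
A step with $a_t\in G$ is the last one with conditional probability at least $\eta^7/(2\sqrt t)$. Hence
\[
\E[Q_n]\le2\eta^{-7}\sum_{t\le n}\sqrt t\,\P(\theta=t)\le2\eta^{-7}\sqrt{\E[\theta_n]} .
\]
It follows that
\[
\E[\theta_n]\le\Lambda/\gamma+C\eta^{-9}\sqrt{\E[\theta_n]}\le\Lambda/\gamma+\eta\,\E[\theta_n]+C\eta^{-19}.
\]
Letting $n\to\infty$, we get $\E[\theta]\le(1+2\eta)\Lambda/\gamma+C\eta^{-19}$. A step costs at most $k+4\eta^2\eps^{-2}\le(1+4\eta)k$ draws in conditional expectation. Moreover $k\le\eps^{-2}$ and
\[
\frac k\gamma=\frac{2\eps^{-2}}{(1-\eta)(1-s)}\le\frac{2\eps^{-2}(1+2\eta+2\eps^2)}{1-\eta}\le(2+C\eta)\eps^{-2}+C .
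\]
This proves the first claim.

For the second claim, suppose that $D=|a_t-x|\ge1$. Consider the cells at distance at least $D$ from $x$ on the side of $a_t$. Their $f_0$-mass is at most $\eta^{-2}D^{-\eta^2}$, and their $f_{t-1}$-mass is at least $1/2$. Since $f_{t-1}\le2^{t-1}f_0$, we get $\log(1+D)\le Ct\eta^{-3}$. The expectation in the statement is thus at most $\sum_{t\ge1}Ct\eta^{-3}e^{-\sqrt t/(8\eta)}$. This is at most $\eta^2$ if $\eta_0$ is small enough.
\end{proof}

\subsection{Analysis of the Confirmation}

\begin{proof}[Proof of Lemma~\ref{lem:confirm}]
Write $\|x\|=\max_i|x_i|/\sigma_i$, and let $\nu$ be the true triple of $a$. We take $\kappa\le1/16$. Every triple $x$ with $\|x-\bnu\|\le4\kappa$ then has positive margins, and its scales are within a factor $2$ of $\sigma$.

\emph{Proof of (i).} The box contains an increasing triple, so $\check\nu_0\le\bnu_1+3\kappa\sigma_1$ and $\check\nu_0\ge\bnu_{-1}-3\kappa\sigma_{-1}$. Hence $\|\tnu_r-\bnu\|\le4\kappa$. Since $\tnu_r$ is strictly increasing, it belongs to $\cD$, and the plan exists. Put $w_{i,r}=\sigma_i^2n_{i,r}=t_{i,r+1}-t_{i,r}$. By \eqref{eq:plan1},
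\begin{equation}\label{eq:w}
w_{i,r}\le C,\qquad\sigma_i|y_{i,r}^\pm|\le Cw_{i,r},\qquad1\le t_{i,r}\le Cr,\qquad t_{0,r}\ge r/C .
\end{equation}
In particular a round lasts at most $C\sigma_0^{-2}$, which gives (i).

\emph{Proof of (ii).} Define the affine map $g_r$ by $g_r^\pm(x)=\langle y_r^\pm,x\rangle-\ell_r^\pm$. By \eqref{eq:plan2}, $g_r(\tnu_r)=\ell_r$. Given the past observations, $\xi_r^\pm$ is Gaussian with mean $g_r^\pm(\nu)$ and variance at most $2\ell_r^\pm\le3$. If $a<a^*$, then $\nu\in\cC^+$ and $g_r^+(\nu)\le-\ell_r^+$. Thus $\exp(Z_r^+)$ is a supermartingale started at $1$, and it reaches $e^B$ with probability at most $e^{-B}$. The case $a>a^*$ is symmetric.

\emph{Proof of (iii).} Now $\nu\in\cD$ lies in the box, and $\sigma_0^{-2}\le CT^*$ by \eqref{eq:Tbounds}. By \eqref{eq:w}, we can fix $\kappa$ so small that
\begin{equation}\label{eq:gL}
|g_r^\pm(x)-\ell_r^\pm|\le1/7\qquad\text{whenever }\|x-\bnu\|\le4\kappa .
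\end{equation}
For such $x$, the vector $g_r(x)$ is in the interior of $\cL$.

\emph{Step 1: estimation errors.} We have $\widehat\nu_i=\nu_i+\sigma_iW_i(t_{i,r})/t_{i,r}$, where the $W_i$ are standard Brownian motions. Let
\[
\zeta=B^{-1/3}+\max_i\sup_{t>0}\big(|W_i(t)|/t-\varphi(t)\big)_+ .
\]
By time inversion and scaling, each supremum has the law of $B^{-1/3}\sup_{t>0}(|W(t)|-t^{3/4})_+$. The last supremum has a finite second moment, by the reflection principle on dyadic intervals. Hence $\E[\zeta^2]\le CB^{-2/3}$.

Let $h_{i,r}=(\tnu_{i,r}-\nu_i)/\sigma_i$. The triple $\nu$ is increasing and lies in the box, and $\varphi(t_{0,r})\le C\varphi(t_{i,r})$ by \eqref{eq:w}. The definition of $\tnu_r$ therefore gives
\begin{equation}\label{eq:h}
|h_{i,r}|\le C\big(\varphi(t_{i,r})+\zeta\big)\ \text{ for all }i,\qquad i\,h_{i,r}\ge-\zeta\ \text{ for }i=\pm1 .
\end{equation}
Define $\nu'_r$ by $\nu'_{i,r}=\tnu_{i,r}$ if $t_{i,r}<B^{2/3}$ and $i\,h_{i,r}>0$, and by $\nu'_{i,r}=\nu_i$ otherwise. This triple is obtained from $\nu$ by moving the two side arms outwards. Thus $\nu'_r\in\cD$, and $T(\nu'_r,\cdot)\le T(\nu,\cdot)$ by Lemma~\ref{lem:T}(a).

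Let $b_r=g_r(\nu)-\ell_r$. Note that $\varphi(t)\le\zeta$ for $t\ge B^{2/3}$. Using \eqref{eq:w} and \eqref{eq:h}, and comparing sums with integrals, we obtain
\begin{align*}
\sum_{r\le B}\|\nu'_r-\tnu_r\|^2&\le C\sum_{r\le B}\big(\varphi(r)^2+\zeta^2\big)\le C\big(B^{1/3}+B\zeta^2\big),\\
\sum_{r\le B}|b_r|^2&\le C\sum_i\sum_{r\le B}w_{i,r}\big(\varphi(t_{i,r})^2+\zeta^2\big)\le C\big(B^{1/3}+B\zeta^2\big),\\
\sum_{r\le B}|g_r(\nu'_r)-g_r(\nu)|&\le C\sum_i\sum_{r:\,t_{i,r}<B^{2/3}}w_{i,r}\big(\varphi(t_{i,r})+\zeta\big)\le C\big(B^{1/3}+B^{2/3}\zeta\big).
\end{align*}
Each of these three sums has expectation at most $CB^{1/3}$.

\emph{Step 2: the evidence after $B$ rounds.} For $r<B$ we have $e_r=\sum_{j\le r}(\ell_j-\xi_j)/(B-j)$, and $\xi_j-\ell_j-b_j$ is a martingale difference with bounded variance. We use the dual Hardy inequality $\sum_{k\ge1}(\sum_{j\ge k}z_j/j)^2\le4\sum_{j\ge1}z_j^2$, with $z_j=|b_{B-j}|$ for $j<B$. It gives
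\[
\E\sum_{r<B}|e_r|^2\le C\sum_{r<B}\sum_{j\le r}\frac1{(B-j)^2}+8\,\E\sum_{j<B}|b_j|^2\le CB^{1/3}.
\]
Moreover $\sum_{r<B}e_r=\sum_{j<B}(\ell_j-\xi_j)$, so that
\[
Z_B-B\one=\sum_{r<B}\big(\clip(e_r)-e_r\big)+(\xi_B-\ell_B).
\]
Since $|\clip(e)-e|\le6|e|^2$, we conclude that
\begin{equation}\label{eq:ZB}
\E|Z_B-B\one|\le CB^{1/3}.
\end{equation}

\emph{Step 3: the duration of the first $B$ rounds.} Fix $r\le B$ and drop it from the notation. For $x\in\cD$ and $\lambda\in\cC^\pm$, \eqref{eq:plan2} gives
\[
\sum_in_i\frac{(x_i-\lambda_i)^2}2\ge\langle y^\pm,x-\lambda\rangle-\sum_i\frac{(y_i^\pm)^2}{2n_i}\ge g^\pm(x).
\]
Let $x_t=\tnu+t(\nu'-\tnu)$ and $\psi(t)=T(x_t,g(x_t))$. By \eqref{eq:gL}, $(x_t,g(x_t))\in\cD\times\cL$ on an open interval containing $[0,1]$. On this interval, the display shows that $\psi(t)\le|n|=\psi(0)$.

By Lemma~\ref{lem:T}(c) and \eqref{eq:w}, the continuous function $\psi(t)+C\sigma_0^{-2}\|\nu'-\tnu\|^2t^2$ has a local supporting line at every point. It is therefore convex. Its supporting line at $0$ is horizontal, because $\psi$ is maximal there. Thus
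\[
|n|=\psi(0)\le T(\nu',g(\nu'))+C\sigma_0^{-2}\|\nu'-\tnu\|^2 .
\]
We now use $T(\nu',\cdot)\le T(\nu,\cdot)$, then the Lipschitz bound of Lemma~\ref{lem:T}(a), and then Lemma~\ref{lem:T}(b). This gives
\[
|n_r|\le\langle\pi,g_r(\nu)\rangle+C\sigma_0^{-2}\Big(\|\nu'_r-\tnu_r\|^2+|g_r(\nu'_r)-g_r(\nu)|+|b_r|^2+|e_{r-1}|^2\Big).
\]
We have $\E\sum_{r\le B}g_r(\nu)=\E[Z_B]$ and $\langle\pi,\one\rangle=T^*$. Steps 1 and 2 therefore yield
\[
\E\sum_{r\le B}|n_r|\le T^*\big(B+CB^{1/3}\big).
\]

\emph{Step 4: the remaining rounds.} By \eqref{eq:gL}, every $\xi_r^\pm$ has conditional mean at least $2/3$. Let $R=\max_\pm(B-Z_B^\pm)_+$. For $k\ge3R$, a Chernoff bound shows that the procedure goes beyond round $B+k$ with conditional probability at most $2e^{-k/54}$. By \eqref{eq:ZB}, the expected number of rounds after round $B$ is at most $3\E[R]+C\le CB^{1/3}$. Each of these rounds lasts at most $CT^*$, and so do the initial observations. This proves the bound on the number of draws.

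Finally, the same Chernoff bound at round $3B$ shows that the procedure rejects with probability at most $2e^{-B/18}$. This is at most $1/B$ if $B_{\min}$ is large enough.
\end{proof}

\subsection{Summing over the Stages}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
By Lemma~\ref{lem:confirm}(ii), the probability of a wrong answer is at most
\[
\sum_{j\ge1}e^{-B_j}\le\delta e^{-B_{\min}}\sum_{j\ge1}\frac1{(j+2)\log^2(j+2)}\le\delta .
\]
Almost sure termination follows from the bound on $\E[\tau_\delta]$, which we now prove. We work conditionally on $U$, except in \eqref{eq:main-sum} and in the final sum.

\emph{Number of stages.} Call the pilot of stage $j$ \emph{accurate} if all its averages are within $\kappa\eps_j$ of the true means. Given the past, this fails with probability at most $10B_j^{-2}\le1/B_j$. If the pilot is accurate and $a$ is eligible, the true triple of $a$ is in the box. Its margins are then positive, so $a=a^*$.

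Let $j^*$ be the first $j\ge1$ with $(1+\eta^2)\eps_j<\Delta/2$. For $j\ge j^*$, every arm of $G((1+\eta^2)\eps_j)$ is within distance $1$ of $a^*$. If $x_j$ is in this set and the pilot is accurate, then $a^*$ is eligible. By Lemmas~\ref{lem:search} and~\ref{lem:confirm}, a stage $j\ge j^*$ is thus the last one with conditional probability at least $1-\eta^2-2/B_j\ge1/2$.

Let $J$ be the last stage, and write $p_j=\P(J\ge j)$ and $w_j=\eps_j^{-2}$. We have $p_j\le2^{-(j-j^*)_+}$, $w_{j^*}\le C\bT$ and $j^*\le C\eta^{-1}\log\bT$. Summing geometric series, and using Jensen's inequality with $\E[J]\le j^*+1$, we get
\begin{equation}\label{eq:stages}
\sum_jw_jp_j\le\frac{C\bT}\eta,\qquad\sum_jw_jp_j\log B_j\le\frac{C\bT}\eta\log\frac L\eta,\qquad\E[B_J]\le L+C\log\frac L\eta .
\end{equation}

\emph{Pilots and confirmations.} The pilots cost at most $C\sum_jw_jp_j\log B_j$ draws in expectation. By Lemma~\ref{lem:confirm}(i), the confirmations which follow an inaccurate pilot cost at most $\sum_jp_jB_j^{-1}\cdot CB_jw_j$.

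By Lemma~\ref{lem:confirm}(iii), the conditional expected cost of a confirmation which follows an accurate pilot is at most $T^*B_j+C\bT B_j^{1/3}$ times its conditional probability of acceptance. At most one confirmation accepts, so these confirmations cost at most $\E[T^*B_J+C\bT B_J^{1/3}]$ in total. By \eqref{eq:stages}, the expected cost of all the pilots and confirmations is at most
\begin{equation}\label{eq:confcost}
T^*L+C\bT\big(L^{1/3}+\eta^{-2}\big).
\end{equation}

\emph{Searches.} Let $g(\eps)=\log\max(|G(\eps)|,3)$. For $j\ge1$ set
\[
g_j=g(\eps_j),\qquad G'_j=G((1+\eta^2)\eps_j),\qquad g'_j=g((1+\eta^2)\eps_j).
\]
Set also $G'_0=\{1,\dots,K\}$ and $g'_0=\log\max(K,3)$. Let $\rho_j=\log(1+\mathrm{dist}(x_j,G'_j))$, so that $\rho_0=0$. Every $a\in G(\eps_j)\subset G'_{j-1}$ satisfies $\log(1+|a-x_{j-1}|)\le\rho_{j-1}+g'_{j-1}$. The normalizing constant of $f_0$ is at most $3\eta^{-2}$. The quantity $\Lambda$ of Lemma~\ref{lem:search} therefore satisfies, at stage $j$,
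\begin{equation}\label{eq:Lambda}
\Lambda_j\le(g'_{j-1}-g_j)+\eta^2g'_{j-1}+2\rho_{j-1}+\log(9\eta^{-2}).
\end{equation}

We first treat the main term $g'_{j-1}-g_j\ge0$. For $4\le i\le K$, let $\gamma_i$ be the least $\eps$ such that $|G(\eps)|\ge i$. All the arms of $G(\eps)$ other than its endpoints have gap at most $\eps$, so $\gamma_i\ge d_{i-2}$. With $l_i=\log\frac i{i-1}\le\frac1{i-2}$, we have
\[
g(\eps)=\log3+\sum_{i=4}^Kl_i\,\ind\{\gamma_i\le\eps\},\qquad\sum_{i=4}^K\frac{l_i}{\gamma_i^2}\le\frac H2 .
\]
For $j\ge2$, the index $i$ contributes to $g'_{j-1}-g_j$ exactly when $\eps_j<\gamma_i\le(1+\eta^2)(1+\eta)\eps_j$. In that case $w_j\le(1+C\eta)\gamma_i^{-2}$, and $j+U$ lies in a fixed interval of length at most $1+2\eta$. On average over $U$, there are at most $1+2\eta$ such stages. The stage $j=1$ contributes at most $C\log K$ to the sum below. Hence
\begin{equation}\label{eq:main-sum}
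\E\sum_{j\ge1}\big((2+C\eta)w_j+C\big)(g'_{j-1}-g_j)\le(1+C\eta)H+C\log K .
\end{equation}

For the other terms of \eqref{eq:Lambda}, set
\[
Y=\sum_{j\ge1}w_jp_j(1+g'_{j-1}),\qquad X=\sum_{j\ge1}w_j\,\E[\rho_{j-1}\ind\{J\ge j\}].
\]
Summing a geometric series for each $i$ and using \eqref{eq:stages} gives $Y\le C\eta^{-1}(H+\bT+\log K)$. The sum $X$ is finite because $\rho_j\le\log K$. Since $a^*\in G'_j$,
\[
\rho_j\le\ind\{x_j\notin G'_j\}\big(\log(1+|x_j-x_{j-1}|)+\rho_{j-1}+g'_{j-1}\big).
\]
By Lemma~\ref{lem:search}, the conditional mean of $\rho_j$ is at most $\eta^2(1+\rho_{j-1}+g'_{j-1})$. Thus $X\le\eta^2(1+\eta)^2(X+Y)$, and so $X\le3\eta^2Y$.

By Lemma~\ref{lem:search}, \eqref{eq:stages} and \eqref{eq:Lambda}, the expected cost of the searches exceeds the left-hand side of \eqref{eq:main-sum} by at most
\[
C\,\E[\eta^2Y+X]+C\eta^{-20}\bT\le C\eta(H+\log K)+C\eta^{-20}\bT .
\]
Adding \eqref{eq:confcost} and \eqref{eq:main-sum} proves the theorem.
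\end{proof}

\section{Technical Lemmas on Triples}\label{app:tech}

\subsection{The Closest Alternatives}

The form of the alternatives in the next lemma is due to \citet{GMR17}.

\begin{lemma}\label{lem:proj}
Let $\nu\in\cD$, $s=\nu_{-1}+\nu_1$ and $x\in\R_+^3$. There is $\lambda\in\cC^+$ with $|\nu_i-\lambda_i|\le x_i$ for all $i$ if and only if
\[
x_0\ge\nu_0,\qquad x_0+x_1\ge v,\qquad x_{-1}+x_1\ge s .
\]
One can then take $\lambda=(\min(\nu_{-1},\theta),\theta,-\theta)$ with $-\nu_1\le\theta\le\min(0,\nu_0)$.

For $\cC^-$ the conditions are $x_0\ge-\nu_0$, $x_0+x_{-1}\ge u$ and $x_{-1}+x_1\ge-s$. One can then take $\lambda=(-\theta,\theta,\max(\nu_1,\theta))$ with $\max(0,\nu_0)\le\theta\le-\nu_{-1}$.

In particular, $D^\pm(\nu,n)$ is attained at points of these forms.
\end{lemma}

\begin{proof}
On $\cC^+$, the quantities $\lambda_0$, $\lambda_0+\lambda_1$ and $\lambda_{-1}+\lambda_1$ are nonpositive, so the conditions are necessary. If they hold, $\theta=\max(\nu_0-x_0,\nu_{-1}-x_{-1},-\nu_1)$ has the required properties. The reflection $\nu\mapsto(-\nu_1,-\nu_0,-\nu_{-1})$ exchanges $\cC^+$ and $\cC^-$, and gives the second part.
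\end{proof}

\subsection{Regularity of the Characteristic Time}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
For the arm $a=1$ we have $T=8\ell^+/v^2$, with the plan $n_0=n_1=4\ell^+/v^2$, $y_0^+=y_1^+=2\ell^+/v$. All the claims are then immediate, and the case $a=K$ is symmetric. We now consider three arms.

Continuity follows from $T^{-1}=\max_{\omega\in\Sigma_3}\min_\pm D^\pm(\nu,\omega)/\ell^\pm$, because $\sqrt{D^\pm(\cdot,\omega)}$ is Lipschitz uniformly in $\omega$. Write
\[
\nu=(-c,-b,m),\qquad u=c+b,\qquad v=m-b,\qquad s=m-c,
\]
so that $|b|<\min(c,m)$. Let $b_-=\max(-b,0)$.

\emph{A one-dimensional formula.} By Lagrange duality, $T(\nu,\ell)$ is the maximum of $\langle\pi,\ell\rangle$ over the $\pi\ge0$ such that $\sum_\pm\pi^\pm D^\pm(\nu,\omega)\le1$ for all $\omega\in\Sigma_3$. By Lemma~\ref{lem:proj}, we may restrict $\cC^\pm$ to compact convex subsets and apply the minimax theorem. The condition on $\pi$ then means that some $\lambda^\pm\in\cC^\pm$ satisfy $\sum_\pm\pi^\pm(\nu_i-\lambda_i^\pm)^2/2\le1$ for all $i$.

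Write $\pi=(2\alpha^2,2\beta^2)$ with $\alpha,\beta\ge0$. By Lemma~\ref{lem:proj}, this holds exactly when there are $p_i,q_i\ge0$ with $p_i^2+q_i^2\le1$ and
\begin{align*}
p_0&\ge-\alpha b,&p_0+p_1&\ge\alpha v,&p_{-1}+p_1&\ge\alpha s,\\
q_0&\ge\beta b,&q_0+q_{-1}&\ge\beta u,&q_{-1}+q_1&\ge-\beta s .
\end{align*}
In particular $\alpha\le2/v$ and $\beta\le2/u$.

Suppose that $s\ge-u/2$. Without the last constraint, it is best to take $p_1=1$, then $p_0$ and $p_{-1}$ as small as possible, and $q_i=(1-p_i^2)^{1/2}$. This choice also satisfies the last constraint, since either $s\ge0$ or $q_{-1}=1$. Therefore
\begin{equation}\label{eq:dual}
T(\nu,\ell)=2\max_{0\le\alpha\le2/v}F(\alpha),\qquad F=\ell^+\alpha^2+\ell^-\beta^2,\qquad\beta=\min\Big(\frac qb,\frac{q+r}u\Big),
\end{equation}
where the term $q/b$ is omitted if $b\le0$, and where
\[
q=\sqrt{1-\max(\alpha v-1,-\alpha b,0)^2}\ \le\ r=\sqrt{1-(\alpha s-1)_+^2}.
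\]
Note that $\beta=(q+r)/u$ if $rb\le qc$, and $\beta=q/b$ otherwise.

\emph{Proof of (a).} The Lipschitz bound follows from $\pi^\pm\le8\sigma_0^{-2}$. Let $\nu'$ differ from $\nu$ only by $\nu'_{-1}<\nu_{-1}$, and write $\nu_{-1}=(1-t)\nu'_{-1}+t\nu_0$ with $t\in(0,1)$. Given $n$, put $n'=((1-t)n_{-1},\,n_0+tn_{-1},\,n_1)$. If $\lambda'\in\cC^\pm$, then $\lambda=((1-t)\lambda'_{-1}+t\lambda'_0,\lambda'_0,\lambda'_1)$ is in $\cC^\pm$. By convexity,
\[
\sum_in_i(\nu_i-\lambda_i)^2\le\sum_in'_i(\nu'_i-\lambda'_i)^2 .
\]
Thus $D^\pm(\nu',n')\ge D^\pm(\nu,n)$ and $|n'|=|n|$. The right arm is symmetric.

\emph{Construction of the plan.} Let $n$ attain $T(\nu,\ell)$, and let $\lambda^\pm$ attain $D^\pm=D^\pm(\nu,n)\ge\ell^\pm$ as in Lemma~\ref{lem:proj}. Set
\[
y_i^\pm=\frac{\ell^\pm}{D^\pm}\,n_i(\nu_i-\lambda_i^\pm).
\]
The optimality conditions on a convex cone give $\langle y^\pm,\lambda\rangle\le0$ on $\cC^\pm$ and $\langle y^\pm,\lambda^\pm\rangle=0$. This implies \eqref{eq:plan2}. It remains to prove (b), (c) and the inequalities in \eqref{eq:plan1}.

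\emph{Two extreme cases.} Translating $\nu$ by $-v/2$ shows that $T\ge8\ell^+/v^2$ everywhere. Suppose that $b\ge v$, so that $\sigma_0=v$. The vector $n=(0,4\ell^+/v^2,4\ell^+/v^2)$ satisfies $D^+\ge\ell^+$ and $D^-\ge n_0b^2/2\ge2\ell^+\ge\ell^-$. Hence $T(\nu,\ell)=8\ell^+/v^2$ for all $\ell\in\cL$, which gives (b). The smooth lower bound $8\ell^+/v^2$ gives (c). With this $n$, \eqref{eq:plan1} follows from $|y_i^\pm|\le(2\ell^\pm n_i)^{1/2}$. The case $b\le-u$ is symmetric.

From now on $-u<b<v$. By reflection and scaling, we assume that $s\ge0$ and $\sigma_0=1$. Then \eqref{eq:dual} holds in a neighbourhood of $\nu$. Since $u\le v+2b<3v$, we have
\[
1\le u\le3,\qquad v\ge1,\qquad|b|\le3,\qquad1/2\le c\le6,\qquad v/2\le m\le2v,\qquad m\ge2b_- .
\]

\emph{Proof of \eqref{eq:plan1}.} We have $|n|\le C$. Since $(-c,c,m)\in\cC^-$, we have $\ell^-\le n_0u^2/2$, and so $n_0\ge4/27$. Since $c\le m$, Lemma~\ref{lem:proj} shows that $D^-$ does not depend on $n_1$. Also $D^+\ge v^2\min(n_0,n_1)/4$. If $v\ge6$, the optimality of $n$ therefore forces $n_1\le6/v^2$. Thus $n_i\sigma_i^2\le C$ in all cases.

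By Lemma~\ref{lem:proj}, $|\nu_i-\lambda_i^-|\le u\le3$ for all $i$, and $|\nu_1-\lambda_1^+|\le v$. For $i\in\{-1,0\}$, we have $|\nu_i-\lambda_i^+|\le\nu_0-\lambda_0^+\le(2D^+/n_0)^{1/2}$. Together with $D^\pm\ge\ell^\pm$, these bounds give $|y_i^\pm|\le Cn_i\sigma_i$.

\emph{Proof of (b).} Use the variable $A=\alpha^2\in[0,4/v^2]\subset[0,4]$. The functions $q^2$ and $r^2$ are concave in $A$. Hence so are their geometric mean $qr$ and the function $\Phi(A)=\beta^2$. Let $A_1=\min(v,m)^{-2}$.

On $[A_1,4/v^2]$ we have $q^2=2v\sqrt A-v^2A$, whose second derivative is at most $-1/16$. Both $q^2/b^2$ and $(q^2+r^2+2qr)/u^2$ are thus strongly concave there with a universal modulus, and so is $\Phi$.

On $[0,A_1]$ we have $\Phi=\big(1+(1-Ab_-^2)^{1/2}\big)^2/u^2$, with $Ab_-^2\le1/4$. If $b_->1/3$, then $\Phi''\le-b_-^4/(2u^2)$ on this interval, so $\Phi$ is strongly concave on all of $[0,4/v^2]$. If $b_-\le1/3$, then $\Phi'\ge-1/4$, so $A+\Phi(A)$ has slope at least $3/4$ on $[0,A_1]$. In both cases, the maximizer $A^*$ of $A+\Phi(A)$ satisfies
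\[
A+\Phi(A)\le A^*+\Phi(A^*)-(A-A^*)^2/C\qquad\text{for all }A .
\]
Writing $F=\ell^-(A+\Phi(A))+(\ell^+-\ell^-)A$, we deduce that $F\le\ell^+A^*+\ell^-\Phi(A^*)+C(\ell^+-\ell^-)^2$. This is (b) with $\pi=(2A^*,2\Phi(A^*))$.

\emph{Proof of (c).} Let all the quantities vary along the line $(\nu+th,\ell+tk)$. Call a function of $t$ \emph{regular} if, in some neighbourhood of $0$, it is differentiable, and its value, its derivative and the Lipschitz constant of its derivative are bounded by universal constants. The functions $\ell^\pm$, $b$, $c$, $1/u$, $1/v$, $1/m$, $v/m$ and $s/v=1-(c-b)/v$ are regular.

Let $\alpha$ be a maximizer in \eqref{eq:dual} at $t=0$. It suffices to extend it to a function $\alpha(t)\in[0,2/v]$ along which $F$ is regular.

\smallskip
\emph{Case 1: $\alpha m\le1$.} Keep $\alpha m$ constant. Then $r=1$ and $\beta=\big(1+(1-\alpha^2b_-^2)^{1/2}\big)/u$. Since $\alpha b_-\le1/2$ at $t=0$, the function $F$ is regular.

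\smallskip
In the other cases $\alpha m>1$. Put $z=\alpha v$ and $z'=\alpha s$. Near the point considered,
\[
q^2=1-(z-1)_+^2,\qquad r^2=1-(z'-1)_+^2 .
\]

\emph{Case 2: $rb>qc$.} Keep $z$ constant. Then $q$ is constant and $F=\ell^+z^2/v^2+\ell^-q^2/b^2$. This is regular if $q=0$ or $b\ge1/4$. Suppose on the contrary that $q>0$ and $b<1/4$. Then $c>3/4$ and $q<1/3$, so that $1.9<z<2$. Stationarity of $F$ in $z$ gives $b^2=v^2\ell^-(z-1)/(\ell^+z)>1/5$, which is a contradiction.

\smallskip
In the last two cases $rb\le qc$, and we claim that $r\ge1/10$. Suppose that $r\le1/2$. Then $z>z'>1.8$ and $\beta\le1/u$. From $F(\alpha)\ge F(0)=4\ell^-/u^2$ we get $4\ell^+/v^2\ge3\ell^-/u^2$, and so $v\le5$. Therefore
\[
r^2-q^2=\frac{z(c-b)}v\,(z+z'-2)\ge\frac{c-b}2 .
\]
If $b\le1/4$, then $c-b=u-2b\ge1/2$, and $r\ge1/2$. If $b>1/4$, the condition $rb\le qc$ reads $(r^2-q^2)b^2\le q^2(c-b)u$. It gives $r^2\ge q^2\ge b^2/(2u)\ge1/96$. This proves the claim. It follows that $r$ is regular whenever $z$ is.

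\smallskip
\emph{Case 3: $rb<qc$.} Keep $z$ constant. Then $q$ is constant, and $\beta=(q+r)/u$ is regular.

\smallskip
\emph{Case 4: $rb=qc$.} Here $b>0$. Indeed, $b=0$ would give $q=0$ and $z=2$, where $(q+r)^2$ has left derivative $-\infty$ in $z$, and $\alpha$ would not be a maximizer. Thus $0<q<r$ and $1<z<2$. We choose $z(t)$ so that the equality $rb=qc$ persists. Then $\beta=r/c$, and it suffices to show that $z(t)$ is regular.

If $z'>1$, the equality reads $v(2-\alpha v)c^2=s(2-\alpha s)b^2$. After cancelling a factor $c-b$, its solution is
\[
z=\frac{2v}m\cdot\frac{u-bc/m}{u-2bc/m}.
\]
This is regular, because $u-2bc/m=(vc+sb)/m\ge1/4$.

If $z'\le1$, then $r=1$ and $(z-1)^2=(c-b)u/c^2\ge(c-b)/3$. The inequality $z'\le1$ also gives $(z-1)s\le c-b$, while $s\ge1-(c-b)$. Either $c-b>1/2$, or these inequalities give $(c-b)/12\le(c-b)^2$. In both cases $c-b\ge1/12$, and so $z-1\ge1/6$. The function $(z,t)\mapsto q^2c^2-r^2b^2$ has a bounded Lipschitz gradient near our point, with universal constants. Its derivative in $z$ at this point is $-2(z-1)c^2\le-1/12$. The implicit function theorem provides a regular solution $z(t)$.
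\end{proof}

\begin{thebibliography}{99}

\bibitem[Aronow et~al.(2026)]{AKL26}
P.~M. Aronow, N.~Kallus and P.~Lopatto. A positive resolution of the gap-entropy conjecture. arXiv:2609.10529, 2026.

\bibitem[Audibert and Bubeck(2009)]{AB09}
J.-Y. Audibert and S.~Bubeck. Minimax policies for adversarial and stochastic bandits. In \emph{COLT}, 2009.

\bibitem[Burnashev(1976)]{Bur76}
M.~V. Burnashev. Data transmission over a discrete channel with feedback. Random transmission time. \emph{Problemy Peredachi Informatsii}, 12(4), 1976.

\bibitem[Burnashev and Zigangirov(1974)]{BZ74}
M.~V. Burnashev and K.~Sh. Zigangirov. An interval estimation problem for controlled observations. \emph{Problemy Peredachi Informatsii}, 10(3), 1974.

\bibitem[Cheshire et~al.(2020)]{CMC20}
J.~Cheshire, P.~M\'enard and A.~Carpentier. The influence of shape constraints on the thresholding bandit problem. In \emph{COLT}, 2020. arXiv:2006.10006.

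\bibitem[Cheshire et~al.(2021)]{CMC21}
J.~Cheshire, P.~M\'enard and A.~Carpentier. Problem dependent view on structured thresholding bandit problems. In \emph{ICML}, 2021. arXiv:2106.10166.

\bibitem[Degenne et~al.(2019)]{DKM19}
R.~Degenne, W.~M. Koolen and P.~M\'enard. Non-asymptotic pure exploration by solving games. In \emph{NeurIPS}, 2019. arXiv:1906.10431.

\bibitem[Farrell(1964)]{Far64}
R.~H. Farrell. Asymptotic behavior of expected sample size in certain one sided tests. \emph{Annals of Mathematical Statistics}, 35(1):36--72, 1964.

\bibitem[Garivier and Kaufmann(2016)]{GK16}
A.~Garivier and E.~Kaufmann. Optimal best arm identification with fixed confidence. In \emph{COLT}, 2016. arXiv:1602.04589.

\bibitem[Garivier et~al.(2017)]{GMR17}
A.~Garivier, P.~M\'enard and L.~Rossi. Thresholding bandit for dose-ranging: the impact of monotonicity. arXiv:1711.04454, 2017.

\bibitem[Gretta and Price(2023)]{GP23}
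L.~Gretta and E.~Price. Sharp noisy binary search with monotonic probabilities. arXiv:2311.00840, 2023.

\bibitem[Gu and Xu(2023)]{GX23}
Y.~Gu and Y.~Xu. Optimal bounds for noisy sorting. In \emph{STOC}, 2023.

\bibitem[Horstein(1963)]{Hor63}
M.~Horstein. Sequential transmission using noiseless feedback. \emph{IEEE Transactions on Information Theory}, 9(3):136--143, 1963.

\bibitem[Jasin and Kumar(2012)]{JK12}
S.~Jasin and S.~Kumar. A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. \emph{Mathematics of Operations Research}, 37(2):313--345, 2012.

\bibitem[Karnin(2016)]{Kar16}
Z.~Karnin. Verification based solution for structured MAB problems. In \emph{NIPS}, 2016.

\bibitem[Karp and Kleinberg(2007)]{KK07}
R.~M. Karp and R.~Kleinberg. Noisy binary search and its applications. In \emph{SODA}, 2007.

\bibitem[Kaufmann et~al.(2016)]{KCG16}
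E.~Kaufmann, O.~Capp\'e and A.~Garivier. On the complexity of best-arm identification in multi-armed bandit models. \emph{Journal of Machine Learning Research}, 17(1):1--42, 2016.

\bibitem[Keener(1984)]{Kee84}
R.~Keener. Second order efficiency in the sequential design of experiments. \emph{Annals of Statistics}, 12(2):510--532, 1984.

\bibitem[Poiani et~al.(2025)]{PBC25}
R.~Poiani, M.~Bernasconi and A.~Celli. Non-asymptotic analysis of (Sticky) Track-and-Stop. arXiv:2505.22475, 2025.

\bibitem[Simchowitz et~al.(2017)]{SJR17}
M.~Simchowitz, K.~Jamieson and B.~Recht. The simulator: understanding adaptive sampling in the moderate-confidence regime. In \emph{COLT}, 2017.

\bibitem[Yamamoto and Itoh(1979)]{YI79}
H.~Yamamoto and K.~Itoh. Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback. \emph{IEEE Transactions on Information Theory}, 25(6):729--733, 1979.

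\bibitem[Yao et~al.(2026)]{YZZ26}
J.~Yao, J.~Zhao and X.~Zhou. Gap entropy and almost instance-wise optimal best-arm identification. arXiv:2609.13703, 2026.

\end{thebibliography}

\end{document}
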